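\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TrL}{\underline{\Tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\eps}{\varepsilon}

\title[Odd-Layer Twisted Graphene]{Density of States and Conductivity of Incommensurate Twisted Graphene with an Odd Number of Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
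\maketitle

\begin{abstract}
Continuum models of twisted graphene with three or more layers are in general quasi-periodic and have no band structure. We prove that, when the number of layers is odd, they have no insulating energy, whatever the strength of the interlayer coupling. At incommensurate angles the spectrum is the whole real line. In periodic models with a center of symmetry all consecutive bands touch, as conjectured by Mora, Regnault and Bernevig. The main result is quantitative. For a trilayer with badly approximable moir\'e ratio, the density of states near every energy is at least that of a Dirac cone, up to a constant. Moreover, the Kubo conductivity $g$ and the dimensionless density of states $\nu$ obey $g^3\nu\ge c>0$ at every energy and every small broadening. For almost all twist angles these bounds hold with an arbitrarily small loss in the exponents, and the mean square displacement is at least $T^{2/3-o(1)}$ at all large times $T$. The density of states bound carries over to the atomistic model, down to energy scales exponentially small in the inverse twist angle.
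\end{abstract}

\section{Introduction}

The correlated phases of twisted bilayer graphene are modeled by projecting the Coulomb interaction onto a few nearly flat bands. Two facts make this possible. The incommensurate tight-binding model is described at low energy by a periodic continuum model \cite{BM,WKML}, and spectral gaps separate the flat bands of that model from the others. Quan, Watson and Massatt \cite{QWM} construct continuum models of arbitrary order, prove convergence of their density of states, and propose incommensurate trilayers as a further application.

A third layer destroys the first fact. The two moir\'e patterns are in general incommensurate with each other, so even the continuum model has no Brillouin zone \cite{ZCMLK}. Such moir\'e quasicrystals have been made, and they superconduct \cite{Uri}. In the regime of interest the interlayer coupling is comparable to the moir\'e kinetic energy, so there is no small parameter either. One would like to know whether these models have gaps, how small their density of states can be, and whether quasi-periodicity localizes their electrons.

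For periodic trilayer models with a particle-hole symmetry, Mora, Regnault and Bernevig \cite{MRB} showed that all bands are connected, and called such a system a perfect metal. They conjectured the same for other odd numbers of layers. Their arguments use Bloch bands and do not apply at incommensurate angles.

We obtain three results for an odd number of layers. First, the conjecture holds without particle-hole symmetry, and at incommensurate angles the spectrum is $\RR$ for every stacking (Theorem \ref{thm:gapless}). Second, we bound the density of states and the conductivity from below, at every energy and every resolution, in terms of one arithmetic function of the twist angles (Theorem \ref{thm:main}). This is the main result. For trilayers it gives the bounds stated in the abstract (Corollary \ref{cor:trilayer}), and for all incommensurate stacks it excludes dynamical localization in every energy interval. Finally, the density of states bound holds for the tight-binding model with interlayer coupling independent of the twist angles $\theta_\ell$ (Theorem \ref{thm:tb}). Its gaps near the Dirac energy are at most $Ce^{-c/\theta}$, where $\theta=\max|\theta_\ell|$. Hence raising the order of the continuum model cannot isolate flat bands in an incommensurate trilayer.

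The idea is to attach to each stacking $\omega$ a real number, the middle eigenvalue of an auxiliary Dirac operator. A middle eigenvalue exists because the number of layers is odd. It is a continuous odd function on the torus of stackings, so its zeros separate two sets of equal measure. An isoperimetric inequality then shows that many stackings are close to a zero, where closeness allows both translating the sample and sliding the layers. One auxiliary operator turns each such stacking into a low-energy state. Another turns it into a contribution to the conductivity.

We close with related work. In physics, the obstruction carried by an odd number of Dirac cones is the parity anomaly \cite{Red}; see \cite{APY} for its band-theoretic form under the symmetry used here. That a symmetry of an ensemble can prevent localization is the idea of statistical topological insulators \cite{FHEA}. Our first auxiliary operator is the spectral localizer \cite{LSB}, whose small eigenvalues count Dirac points in weakly disordered semimetals \cite{SBS}. The second is a Jackiw--Rossi vortex \cite{JR}. The middle eigenvalue refines the mod 2 index of \cite{AS}, and the isoperimetric argument adapts the path counting of \cite{BS}. Deducing delocalization from an index goes back to \cite{BES,AG,GKS}, and the divergence \eqref{eq:diverge} below is of that type. Those works locate at least one delocalized energy between two different Hall plateaus. For incommensurate graphene, stability of the Dirac cones of a bilayer is proved at weak coupling in \cite{JM}, and a momentum space algorithm for trilayers is developed in \cite{BeM}. We know of no earlier lower bound on the density of states or conductivity of a moir\'e quasicrystal at arbitrary coupling. The passage to the tight-binding model uses the momentum space confinement of \cite{MCLO,QWM}.

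\subsection{Structure of paper}
Section 2 defines the models, the observables and the arithmetic function. Section 3 introduces the middle eigenvalue and states the results. Section 4 gives examples that show their limits. The longer proofs are in the Appendices.

\section{Tight-Binding and Continuum Models}

\subsection{Twisted multilayer tight-binding model}

Let $\R=A\Z^2$ be the triangular lattice of graphene, $\Gamma$ its unit cell, $\R^*$ its reciprocal lattice and $K$ a Dirac point. We put the origin at the center of a hexagon, so the sublattice displacements satisfy $\tau_B=-\tau_A$. The sublattice opposite to $\alpha\in\{A,B\}$ is written $\bar\alpha$.

Layer $\ell\in\{1,\dots,N\}$ is turned by the rotation $\mathsf R_\ell$ of angle $\theta_\ell$ and shifted by $\omega_\ell\in\RR^2/\Z^2$. With $A_\ell:=\mathsf R_\ell A$, its sites are
\[
x_{\ell\alpha}+A_\ell\Z^2,\qquad x_{\ell\alpha}:=A_\ell\omega_\ell+\mathsf R_\ell\tau_\alpha .
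\]
The Hamiltonian is the self-adjoint operator $H^{\rm tb}=H_{\rm intra}+V$ on $\ell^2$ of the sites. Within layer $\ell$ the matrix elements are $h_{\alpha\beta}(\mathsf R_\ell^{-1}(x-x'))$. The operator $V$ consists of the interlayer elements $h^{\ell\ell'}_{\alpha\beta}(x-x')$ and a constant potential on each layer. We write $\|V\|$ for the supremum of its norm over the shifts.

\begin{assumption}\label{as:hop}
Every hopping function satisfies $|h_{\alpha\beta}(x)|\le C_0e^{-\gamma|x|}$ and $h_{\bar\alpha\bar\beta}(-x)=\overline{h_{\alpha\beta}(x)}$. The interlayer functions are continuous on $\RR^2$, and their Fourier transforms satisfy $|\hat h^{\ell\ell'}_{\alpha\beta}(\xi)|\le C_0e^{-\gamma|\xi|}$.
\end{assumption}

The symmetry is rotation by $\pi$ combined with time reversal. It holds for real radial hopping functions. It gives the monolayer symbol $\tilde h_{\alpha\beta}(\xi):=\sum_{x\in\R+\tau_\alpha-\tau_\beta}e^{-i\xi\cdot x}h_{\alpha\beta}(x)$ the form $f_0+f_1\sigma_1+f_2\sigma_2$, with $f_j$ real and $\sigma_j$ the Pauli matrices.

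\begin{assumption}\label{as:valley}
There are $\Sigma_0>0$ and $0<r<\frac12\min\{|G|:0\ne G\in\R^*\}$ such that, on the circle $|\xi-K|=r$, we have $|f_1+if_2|-|f_0|>\Sigma_0$ and $f_1+if_2$ has winding number $1$.
\end{assumption}

Winding number $-1$ reduces to this by exchanging the sublattice labels. For nearest-neighbor hopping $t_0$, the circle $r=|K|/2$ allows any $\Sigma_0<|t_0|$.

\subsection{Continuum models}

On $L^2(\RR^2;\C^N\otimes\C^2)$ let
\[
p:=-i\nabla,\qquad D:=\sigma_1p_1+\sigma_2p_2,\qquad (\mathcal C\psi)(x):=\sigma_1\overline{\psi(-x)},\qquad (\mathcal U_y\psi)(x):=\psi(x-y).
\]
The antiunitary involution $\mathcal C$ commutes with $D$ and $p$, and anticommutes with $x$. Stackings form a torus $\Omega=\RR^d/\Z^d$ with normalized Lebesgue measure, on which translations act through a linear map $\Phi:\RR^2\to\RR^d$. For a twisted stack only the differences $\omega_\ell-\omega_N$ matter, so
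\begin{equation}\label{eq:Phi}
d=2N-2,\qquad \Phi y=\big((A_\ell^{-1}-A_N^{-1})y\big)_{\ell<N}.
\end{equation}
We call the stack \emph{incommensurate} if $\Phi(\RR^2)$ is dense in $\Omega$.

\begin{assumption}\label{as:cont}
$H_\omega=D+B_\omega$, where $B_\omega$ is bounded and self-adjoint, and for some $v,\Lambda\ge1$
\[
\mathcal U_yB_\omega\mathcal U_y^*=B_{\omega+\Phi y},\qquad \mathcal CB_\omega\mathcal C=B_{-\omega},\qquad \|B_\omega-B_{\omega'}\|\le\Lambda|\omega-\omega'| .
\]
The velocities $j_a:=i[H_\omega,x_a]$, $a=1,2$, are bounded, with $\|j_a\|\le v$.
\end{assumption}

No smallness is assumed. Let $G_{\ell,n}:=2\pi A_\ell^{-T}n$. The multilayer Bistritzer--MacDonald model has off-diagonal blocks
\[
\sum_n T^{\ell\ell'}_n\,e^{2\pi in\cdot(\omega_\ell-\omega_{\ell'})}\,e^{i(G_{\ell',n}-G_{\ell,n})\cdot x},\qquad \sigma_1\overline{T^{\ell\ell'}_n}\sigma_1=T^{\ell\ell'}_n,
\]
with finitely many terms, and diagonal blocks $\sigma\cdot(\mathsf R_\ell^{-1}p-K)$. Conjugation by $e^{i\theta_\ell\sigma_3/2}$, which commutes with $\mathcal C$, removes the rotations. This model therefore satisfies Assumption \ref{as:cont} for all tunneling amplitudes and layer potentials. So do the multilayer versions of the higher-order models of \cite{QWM}, whose corrections are cut off in momentum.

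\subsection{Observables}

A family $Q_\omega$ is covariant if $\mathcal U_yQ_\omega\mathcal U_y^*=Q_{\omega+\Phi y}$. Its trace per unit area is $\TrL\,Q:=\int_\Omega\Tr(1_{[0,1)^2}Q_\omega1_{[0,1)^2})\,d\omega$. We use its standard properties \cite{BES}. It is cyclic, and in the incommensurate case it is the thermodynamic limit for almost every single stacking. If $\TrL\,Q^*Q<\infty$, then $Q_\omega$ has an integral kernel, and
\begin{equation}\label{eq:kernel}
\int_\Omega|Q_\omega(x,x')|^2\,d\omega=k_Q(x-x'),\qquad \int k_Q=\TrL\,Q^*Q .
\end{equation}

The density of states is the measure $\N(I):=\TrL\,1_I(H)$. We define $\N^{\rm tb}$ for $H^{\rm tb}$ in the same way, averaging over all shifts. For $E\in\RR$ and $\eta>0$ put $\Delta:=\eta\,((H-E)^2+\eta^2)^{-1}$ and
\[
g_\eta(E):=\sum_{a=1}^2\TrL(j_a\Delta j_a\Delta),\qquad \nu_\eta(E):=\TrL\,\Delta^2=\int\frac{\eta^2\,d\N(\lambda)}{((\lambda-E)^2+\eta^2)^2}.
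\]
Both are finite, because $(H+i)^{-1}(D+i)$ is bounded. The first is the Kubo--Greenwood conductivity with broadening $\eta$, averaged over the two directions, in units of $e^2/h$ per valley and spin. The second counts the states within about $\eta$ of $E$ in a square of side $1/\eta$. Always $g_\eta\le2v^2\nu_\eta$. A clean Dirac cone has $g_\eta(0)=1/\pi$ and $\nu_\eta(0)=1/(2\pi)$.

For a bounded open interval $I$, and $x_a(t):=e^{itH}x_ae^{-itH}$, the mean square displacement is
\[
M_I(T):=\frac1T\int_0^\infty e^{-t/T}\sum_a\TrL\,\big|1_I(H)(x_a(t)-x_a)1_I(H)\big|^2\,dt .
\]
For every compact interval $I'\subset I$ and $T\ge1$,
\begin{equation}\label{eq:msd}
\int_{I'}g_{1/(2T)}(E)\,dE\le\frac{\pi M_I(T)}{2T}+\frac{C}{T}.
\end{equation}
To see this, let $\mathfrak m$ be the positive measure with $\mathfrak m(I_1\times I_2)=\sum_a\TrL(1_{I_1}(H)j_a1_{I_2}(H)j_a)$. Then
\[
M_I(T)=\int_{I\times I}\frac{2\,d\mathfrak m(\lambda,\lambda')}{(\lambda-\lambda')^2+T^{-2}},\qquad
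g_\eta(E)=\int\frac{\eta^2\,d\mathfrak m(\lambda,\lambda')}{((\lambda-E)^2+\eta^2)((\lambda'-E)^2+\eta^2)} .
\]
Integrate the last integrand over $E\in I'$, with $\eta=1/(2T)$. On $I\times I$ the result is at most $2\pi\eta/((\lambda-\lambda')^2+4\eta^2)$. Elsewhere it is at most $C\eta(1+\lambda^2)^{-1}(1+\lambda'^2)^{-1}$, whose integral is $C\eta g_1(0)$.

\subsection{Arithmetic of the twist angles}

\begin{definition}
For $R\ge0$ and $\delta>0$, let $\ft(R,\delta)$ be the least integer $t\ge1$ such that every point of $\Omega$ equals $\Phi y+\zeta$ with $|y|\le tR$ and $|\zeta|\le t\delta$.
\end{definition}

This is the number of steps needed to connect any two stackings, if one step translates the sample by $R$ and slides the layers by $\delta$. It is nonincreasing in both variables, and for integers $k\ge1$
\begin{equation}\label{eq:t}
\ft(R,\delta)\le1+\sqrt d/\delta,\qquad \ft(R/k,\delta/k)\le k\,\ft(R,\delta).
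\end{equation}
By compactness, in the incommensurate case every $\delta$ admits an $R$ with $\ft(R,\delta)=1$.

For a trilayer with distinct angles, the \emph{moir\'e ratio} is
\[
z:=\frac{e^{-i\theta_2}-e^{-i\theta_3}}{e^{-i\theta_1}-e^{-i\theta_3}} .
\]
Let $\mathcal O:=\Z[e^{2\pi i/3}]$. We say that $z$ has \emph{type} $s\ge1$ if, for some $c>0$, $|qz-m|\ge c|q|^{-s}$ for all $m,q\in\mathcal O$ with $q\neq0$. Type $1$ means badly approximable. By Liouville's argument it includes the dense set of numbers of degree two over $\mathbb Q(\sqrt{-3})$.

\begin{lemma}\label{lem:arith}
A trilayer is incommensurate exactly when $z\notin\mathbb Q(\sqrt{-3})$, and then $\ft(1/\delta,\delta)$ is bounded along a sequence $\delta\to0$. If $z$ has type $s$, then for $R>0$
\[
\ft(R,\delta)\le1+C(R\delta^s)^{-1/(s+1)} .
\]
For almost all twist angles, $z$ has type $s$ for every $s>1$.
\end{lemma}
\begin{proof}
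See Appendix \ref{app:arith}.
\end{proof}

\section{Lower Bounds at Every Energy}

From now on $N$ is odd.

\subsection{The middle eigenvalue}

We tensor the Hilbert space with $\C^2$, carrying Pauli matrices $\rho_a$. Write $x\cdot\rho=x_1\rho_1+x_2\rho_2$ and $\hat x=x/|x|$. For $\kappa>0$ let
\[
L_\kappa:=D\rho_3+\kappa\,x\cdot\rho,\qquad J:=\mathcal C\otimes(\rho_1\circ\text{complex conjugation}).
\]
The operator $L_\kappa$ is self-adjoint on $\{\Psi\in H^1:|x|\Psi\in L^2\}$. The antiunitary involution $J$ commutes with $\rho_1,\rho_2$ and anticommutes with $\rho_3$ and $x$. Hence $JL_\kappa J=-L_\kappa$.

\begin{lemma}\label{lem:median}
Fix $\kappa>0$. To every bounded self-adjoint $W$ one can assign an eigenvalue $\mu(W)$ of $L_\kappa+W$ in such a way that
\[
|\mu(W)-\mu(W')|\le\|W-W'\|,\qquad \mu(-JWJ)=-\mu(W).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:median}.
\end{proof}

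Given $E$ and $\eta\ge0$, we set
\begin{equation}\label{eq:S}
\mathbb L_\eta(\omega):=(H_\omega-E)\rho_3+\eta\,\hat x\cdot\rho,\qquad S_\eta(\omega):=\mu\big((B_\omega-E)\rho_3+\eta\,\hat x\cdot\rho\big).
\end{equation}
Thus $S_\eta(\omega)$ is an eigenvalue of $\mathbb L_\eta(\omega)+\kappa x\cdot\rho$. It is continuous in $(\eta,\omega)$, and $S_\eta(-\omega)=-S_\eta(\omega)$. The anticommutator of $\mathbb L_\eta$ with $x\cdot\rho$ is $\sum_a[H,x_a]\rho_3\rho_a+2\eta|x|\ge-2v$. Therefore
\begin{equation}\label{eq:square}
\|(\mathbb L_\eta+\kappa x\cdot\rho)\Psi\|^2\ge\|\mathbb L_\eta\Psi\|^2+\kappa^2\||x|\Psi\|^2-2v\kappa\|\Psi\|^2 .
\end{equation}

\begin{theorem}\label{thm:gapless}
Let $B$ be bounded and self-adjoint, with $\mathcal CB\mathcal C=B$ and $[B,x_a]$ bounded. Then $\spec(D+B)=\RR$. If $B$ is periodic, any two consecutive Bloch bands touch. Under Assumption \ref{as:cont}, an incommensurate stack has $\spec H_\omega=\RR$ for every $\omega$.
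\end{theorem}

\begin{proof}
The operator $W=(B-E)\rho_3$ equals $-JWJ$, so $\mu(W)=0$. By \eqref{eq:square} with $\eta=0$, the unit eigenvector satisfies $\|(D+B-E)\Psi\|^2\le2v\kappa$. Letting $\kappa\to0$ shows that $E\in\spec(D+B)$.

If two consecutive bands never touched, a smooth real periodic function $e(k)$ would pass strictly between them. Then $D+B-e(p)$ would be invertible, although $B-e(p)$ satisfies the hypotheses. Finally, $\spec H_\omega$ is constant along orbits of $\Phi$ and depends continuously on $\omega$, and $\spec H_0=\RR$.
\end{proof}

A single symmetric stacking carries no weight in $\TrL$. The following isoperimetric inequality is what produces quantitative bounds.

\begin{lemma}\label{lem:iso}
Let $S:\Omega\to\RR$ be continuous and odd.
\begin{enumerate}
\item[(a)] There is $\omega'$ such that $\{\omega:S(\omega)S(\omega+\omega')\le0\}$ has measure at least $1/2$.
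\item[(b)] Let $\mathfrak B\subset\Omega$ be measurable. Suppose that $S(\omega+\Phi y+\zeta)\ne0$ whenever $\omega\notin\mathfrak B$, $|y|\le R$ and $|\zeta|\le\delta$. Then $|\mathfrak B|\ge1/(2\ft(R,\delta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\{S>0\}$ and $\{S<0\}$ have the same measure, which is at most $1/2$. So two independent points have the same nonzero sign with probability at most $1/2$, and Fubini's theorem gives (a). For (b), let $t=\ft(R,\delta)$ and write $\omega'=t(\Phi y+\zeta)$ with $|y|\le R$, $|\zeta|\le\delta$. If $S(\omega)S(\omega+\omega')\le0$, then $S$ vanishes somewhere on the corresponding segment. Hence $\omega+k(\Phi y+\zeta)\in\mathfrak B$ for some integer $0\le k<t$, and $t|\mathfrak B|\ge1/2$.
\end{proof}

\subsection{Density of states and conductivity}

\begin{theorem}\label{thm:main}
Let $N$ be odd and let Assumption \ref{as:cont} hold. There is $c>0$, depending only on $v$ and $\Lambda$, such that for all $E\in\RR$, $\eps,\eta>0$ and $R\ge0$,
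\begin{align}
\N([E-\eps,E+\eps])&\ge\frac{c\,\eps^2}{\ft(1/\eps,\eps)},\label{eq:dos}\\
g_\eta(E)+R^2\eta^2\nu_\eta(E)&\ge\frac{c}{\ft(R,\eta)}.\label{eq:cond}
\end{align}
If the stack is incommensurate, then for every $E$ and every nonempty bounded open interval $I$,
\begin{equation}\label{eq:diverge}
\int_0^1g_\eta(E)\,\frac{d\eta}{\eta}=\infty,\qquad\int_1^\infty M_I(T)\,\frac{dT}{T^2}=\infty .
\end{equation}
\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

By \eqref{eq:t}, at all twist angles and for $\eps,\eta\le1$, we have $\N([E-\eps,E+\eps])\ge c\eps^3$ and $g_\eta(E)\ge c\eta$. By \eqref{eq:diverge}, an incommensurate stack has $M_I(T)\ge T/(\log T)^2$ along a sequence $T\to\infty$. For trilayers we get more.

\begin{corollary}\label{cor:trilayer}
Let $N=3$, with $\Phi$ given by \eqref{eq:Phi}, and let Assumption \ref{as:cont} hold. Every incommensurate trilayer satisfies
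\[
\limsup_{\eps\to0}\ \inf_E\ \eps^{-2}\N([E-\eps,E+\eps])>0 .
\]
If $z$ has type $s$, there is $c>0$ such that for all $E\in\RR$ and $0<\eps,\eta\le1$,
\begin{equation}\label{eq:tri}
\N([E-\eps,E+\eps])\ge c\,\eps^{2+\frac{s-1}{s+1}},\qquad g_\eta(E)^{2s+1}\,\nu_\eta(E)\ge c\,\eta^{2s-2}.
\end{equation}
Moreover $M_I(T)\ge c_I\,T^{2/(2s+1)}$ for all large $T$, for every nonempty bounded open interval $I$.
\end{corollary}

\begin{proof}
The bounds on $\N$ follow from \eqref{eq:dos} and Lemma \ref{lem:arith}. We know that $g=g_\eta(E)>0$. Take $R=\eta^{-1}(g/\nu)^{1/2}$ in \eqref{eq:cond}. Since $R\eta^s\le\sqrt2\,v$, Lemma \ref{lem:arith} gives
\[
2g\ge c\,\big(\eta^{s-1}(g/\nu)^{1/2}\big)^{1/(s+1)},
\]
which is the second bound in \eqref{eq:tri}. On a compact interval $I'\subset I$ we have $\int_{I'}\nu_\eta\,dE\le C/\eta$, because $\int(1+\lambda^2)^{-2}d\N<\infty$. So $\nu_\eta\le C'/\eta$ on half of $I'$, and there $g_\eta\ge c\eta^{(2s-1)/(2s+1)}$. Now apply \eqref{eq:msd}.
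\end{proof}

For $s=1$ we obtain $\N([E-\eps,E+\eps])\ge c\eps^2$ and $g^3\nu\ge c$. No pseudogap is then deeper than that of a Dirac cone. Wherever the density of states is as small as that of a cone, so that $\nu_\eta(E)$ stays bounded, the conductivity stays bounded below as $\eta\to0$.

\subsection{Return to the tight-binding model}

\begin{theorem}\label{thm:tb}
Let $N$ be odd, let Assumptions \ref{as:hop} and \ref{as:valley} hold, and let $\Sigma+\|V\|\le\Sigma_0$. There are $c,C,\theta_0,\eps_0>0$, depending only on $N,C_0,\gamma,r,\Sigma_0$ and the monolayer, with the following property. If $\max_\ell|\theta_\ell|\le\theta\le\theta_0$, $|E|\le\Sigma$ and $Ce^{-c/\theta}\le\eps\le\eps_0$, then
\[
\N^{\rm tb}([E-\eps,E+\eps])\ge\frac{c\,\eps^2}{\ft(1/\eps,\eps)} ,
\]
with $\ft$ computed from \eqref{eq:Phi}. Furthermore $\operatorname{dist}(E,\spec H^{\rm tb})\le Ce^{-c/\theta}$ for every choice of shifts if the stack is incommensurate, and for zero shifts in all cases.
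\end{theorem}
\begin{proof}
See Appendix \ref{app:tb}.
\end{proof}

\section{Examples}

\begin{example}[Parity is necessary]\label{ex:even}
For $N=2$, let $B$ be the product of $\sigma_3$ with the second Pauli matrix in the layer index. Then $\mathcal CB\mathcal C=B$ and $(D+B)^2=|p|^2+1$, so there is a gap. Direct sums give the same for every even $N$.
\end{example}

\begin{example}[The exponents]
For $B=0$ and $E=0$ we have $\N([-\eps,\eps])=N\eps^2/(2\pi)$, and $g_\eta,\nu_\eta$ are constant. So the powers of $\eps$ and $\eta$ in \eqref{eq:tri} are optimal when $s=1$.

For a commensurate trilayer, choose $0\neq k\in\Z^d$ with $\Phi^Tk=0$. Gap two layers as in Example \ref{ex:even}, and give the third the mass $\sin(2\pi k\cdot\omega)\sigma_3$. Assumption \ref{as:cont} holds, but almost every stacking is gapped. A cone of mass $m$ contributes $(\eps^2-m^2)_+/(2\pi)$ to $\N([-\eps,\eps])$ and $\eta^2/(\pi(m^2+\eta^2))$ to $g_\eta(0)$. Averaging over $\omega$ gives the orders $\eps^3$ and $\eta$. So the bounds valid at all angles are optimal, and \eqref{eq:diverge} needs incommensurability.
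\end{example}

We do not determine the spectral type, and we do not prove $\liminf_{\eta\to0}g_\eta(E)>0$ at every energy. Theorem \ref{thm:tb} leaves open whether scattering between the valleys opens exponentially small gaps.

\appendix

\section{Proof of Lemma \ref{lem:arith}}\label{app:arith}

Identify $\RR^2$ with $\C$, so that $\R$ is a multiple of $\mathcal O$. Then $\Omega\cong(\C/\R)^2$ and $\Phi y=(ay,zay)$, where $a=e^{-i\theta_1}-e^{-i\theta_3}$. If $z=m/q$, the nonconstant function $qw_2-mw_1\in\C/\R$ is constant on orbits, and the stack is commensurate.

Let $z\notin\mathbb Q(\sqrt{-3})$. By the pigeonhole principle, for every $n\ge1$ there are $m,q\in\mathcal O$ with $0<|q|\le n$ and $|qz-m|\le C/n$. We may take them coprime, since $\mathcal O$ is a principal ideal domain. Also $|q|\to\infty$ as $n\to\infty$.

Given a bounded representative $(w_1,w_2)$ of a point of $\Omega$, try $y=(w_1+\lambda)/a$ with $\lambda\in\R$. The first coordinate of $\Phi y$ is $w_1$ and the second is $zw_1+z\lambda$. Let $\lambda$ run through representatives of $\R/q\R$ with $|\lambda|\le C|q|$. Then $m\lambda/q$ runs through $q^{-1}\R/\R$, which is $C/|q|$-dense, and $|z\lambda-m\lambda/q|\le C/|q|$. So every point of $\Omega$ is within $C/|q|$ of some $\Phi y$ with $|y|\le C|q|$. This proves density, and boundedness of $\ft(|q|,1/|q|)$.

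If $z$ has type $s$, then $|q|\ge cn^{1/s}$. Hence for every $\delta'>0$ the points $\Phi y$ with $|y|\le C\delta'^{-s}$ are $\delta'$-dense. Any integer $t$ with $tR\ge C(t\delta)^{-s}$ is therefore admissible, which is the stated bound.

For $s>1$, almost every $z$ has type $s$ by the Borel--Cantelli lemma, since $\sum_q|q|^{-2s}<\infty$. The map $(\alpha,\beta)=(\theta_1-\theta_3,\theta_2-\theta_3)\mapsto\log z$ has Jacobian $\pm\frac14(\cot\frac\alpha2-\cot\frac\beta2)\ne0$. So null sets pull back to null sets. \qed

\section{Proof of Lemma \ref{lem:median}}\label{app:median}

Write $L=L_\kappa$. A direct computation gives
\[
L^2=|p|^2+\kappa^2|x|^2+\kappa(\sigma_1\rho_2-\sigma_2\rho_1).
\]
The oscillator has the simple ground state energy $2\kappa$, and the matrix in parentheses has eigenvalues $-2,0,0,2$. So $L$ has compact resolvent and $\dim\ker L=N$. Its spectrum is symmetric, because $JLJ=-L$. Hence $\Pi_n:=1_{[-n,n]}(L)$ has odd rank and commutes with $J$.

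Let $\mu_n(W)$ be the median eigenvalue of $\Pi_n(L+W)\Pi_n$ on the range of $\Pi_n$. Then $\mu_n(-JWJ)=-\mu_n(W)$. By the min-max principle, $\mu_n$ is $1$-Lipschitz, and $|\mu_n(W)|\le b:=\|W\|$.

We show that $\mu_n(W)$ converges. Let $n'>n>4b+2+2b^2$ and $|\lambda|\le b+1$. The compression of $L+W-\lambda$ to the range of $\Pi_{n'}-\Pi_n$ has an inverse of norm at most $2/n$. It has as many positive as negative eigenvalues, as one sees by deforming it to $L$. Its Schur complement in $\Pi_{n'}(L+W-\lambda)\Pi_{n'}$ differs from $\Pi_n(L+W-\lambda)\Pi_n$ by at most $2b^2/n$ in norm. Inertia is additive under Schur complements, so $\mu_{n'}-\lambda$ has the sign of the median eigenvalue of this complement. Taking $\lambda$ just outside $[\mu_n-2b^2/n,\mu_n+2b^2/n]$ gives $|\mu_{n'}-\mu_n|\le2b^2/n$.

The limit $\mu(W)$ is $1$-Lipschitz and has the required symmetry. Unit eigenvectors $\Psi_n$ for $\mu_n$ satisfy $L\Psi_n=\mu_n\Psi_n-\Pi_nW\Psi_n$, which is bounded. A subsequence therefore converges, and its limit satisfies $(L+W)\Psi=\mu(W)\Psi$. \qed

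\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Subtracting $E$ from $B_\omega$ does not change $v$ or $\Lambda$, so we take $E=0$.

\subsection{The density of states}\label{app:dos}

Take $\kappa=\eps^2$. Let $\mathfrak B$ be the set of $\omega$ for which $\mathbb L_0(\omega)+\kappa x\cdot\rho$ has an eigenvalue of modulus at most $(1+\Lambda)\eps$. The operator at $\omega+\Phi y+\zeta$ is unitarily equivalent to the operator at $\omega$ plus $(B_{\omega+\zeta}-B_\omega)\rho_3+\kappa y\cdot\rho$. It is therefore invertible if $\omega\notin\mathfrak B$, $|y|\le1/\eps$ and $|\zeta|\le\eps$. Lemma \ref{lem:iso}, applied to $S_0$, gives
\[
|\mathfrak B|\ge\frac1{2\ft(1/\eps,\eps)} .
\]

For $\omega\in\mathfrak B$, apply \eqref{eq:square} to the eigenvector. One of its two components, once normalized, is a unit vector $\psi$ with
\begin{equation}\label{eq:quasi}
\|H_\omega\psi\|\le C_1\eps,\qquad\||x|\psi\|\le C_1/\eps,\qquad C_1^2:=(1+\Lambda)^2+2v .
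\end{equation}
Let $P=1_{[-4C_1\eps,4C_1\eps]}(H_\omega)$, and let $\chi$ be the indicator of $|x|\le4C_1/\eps$. Then $\|(1-P)\psi\|\le1/4$ and $\|(1-\chi)\psi\|\le1/4$. So $\|\chi P\|\ge1/2$ and $\Tr\chi P\chi\ge1/4$. Integration over $\omega$ yields
\begin{equation}\label{eq:count}
\pi(4C_1/\eps)^2\,\N([-4C_1\eps,4C_1\eps])\ge|\mathfrak B|/4 .
\end{equation}
Replacing $\eps$ by $\eps/(4C_1)$ and using \eqref{eq:t} proves \eqref{eq:dos}.

\subsection{The vortex operator}

Let $U:=(H_\omega-i\eta)(H_\omega+i\eta)^{-1}$, $F:=(x_1+ix_2)/|x|$ and $m_R:=\min(1,R/|x|)$. Define the continuous functions
\[
X_\eta(\omega):=\big\|\tfrac12(FU\bar F+\bar FUF)-U\big\|,\qquad Y_{\eta,R}(\omega):=\eta\,\|m_R(H_\omega+i\eta)^{-1}\| .
\]

\begin{lemma}\label{lem:moments}
With an absolute constant $C$,
\[
\int_\Omega X_\eta^2\,d\omega\le Cg_\eta(0),\qquad\int_\Omega Y_{\eta,R}^4\,d\omega\le2\pi R^2\eta^2\nu_\eta(0).
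\]
\end{lemma}

\begin{proof}
Let $Q$ be covariant with $\TrL\,Q^*Q<\infty$, and regard $x,x'$ as complex numbers. The operator $\frac12(FQ\bar F+\bar FQF)-Q$ has kernel $(\cos\arg(x/x')-1)Q(x,x')$. In the variables $w=x/x'$ and $u=x-x'$, the measure $dx\,dx'$ becomes $|u|^2|w-1|^{-4}dw\,du$. By \eqref{eq:kernel}, the mean of the squared Hilbert--Schmidt norm of this operator is
\[
\int_\C\frac{(1-\cos\arg w)^2}{|w-1|^4}\,dw\int|u|^2k_Q(u)\,du=C\sum_a\TrL\,|[x_a,Q]|^2 .
\]
The $w$-integral is finite because its numerator vanishes to fourth order at $w=1$.

Apply this to $Q_n=(U-1)\chi(p/n)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi=1$ near $0$. Since $(U-1)(1+|p|)$ is bounded, $\TrL\,Q_n^*Q_n$ is finite and $Q_n\to U-1$ in norm. For the same reason, the term of $[x_a,Q_n]$ in which $\chi$ is differentiated has $\TrL|\cdot|^2=O(n^{-2})$. Finally, $[x_a,U]=-2\eta(H+i\eta)^{-1}j_a(H+i\eta)^{-1}$, so $\sum_a\TrL|[x_a,U]|^2=4g_\eta(0)$. Fatou's lemma gives the first bound.

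For the second, $Y_{\eta,R}^4\le\|m_R\,\eta\Delta\,m_R\|_{\rm HS}^2$. By \eqref{eq:kernel} and the Cauchy--Schwarz inequality, the mean of the right side is at most $\eta^2\nu_\eta(0)\int m_R^4=2\pi R^2\eta^2\nu_\eta(0)$.
\end{proof}

\begin{lemma}\label{lem:stable}
Suppose that $X_\eta(\omega)\le\frac12$, $Y_{\eta,R}(\omega)\le\frac1{100}$ and $2v\kappa<\eta^2/64$. Then $S_{\eta'}(\omega+\Phi y+\zeta)\ne0$ whenever
\[
|y|\le R,\qquad\Lambda|\zeta|\le\eta/100,\qquad|\eta'-\eta|\le\eta/100 .
\]
\end{lemma}

\begin{proof}
Write $H=H_\omega$ and $\mathbb L=\mathbb L_\eta(\omega)$. Put $H'=\bar FHF$, whose Cayley transform is $U'=\bar FUF$. For any $u$, the bound on $X_\eta$ and the unitarity of $FU\bar F$ give
\[
\operatorname{Re}\langle Uu,U'u\rangle\ge(2-2X_\eta)\|u\|^2-\operatorname{Re}\langle Uu,FU\bar Fu\rangle\ge0 .
\]
Hence $\|(U+U')u\|\ge\sqrt2\|u\|$.

Let $\Psi=(\psi,F\phi)\in H^1$ and $\mathbb L\Psi=(b_1,Fb_2)$. This means $H\psi+\eta\phi=b_1$ and $\eta\psi-H'\phi=b_2$. With $u_\pm=\psi\pm i\phi$, we get
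\[
(H\pm i\eta)\psi=b_1\pm i\eta u_\pm,\qquad(H'\pm i\eta)\phi=\eta u_\pm-b_2 .
\]
Applying $U$ and $U'$ to the equations with the upper signs gives
\[
i\eta(Uu_++u_-)=(1-U)b_1,\qquad\eta(U'u_+-u_-)=(U'-1)b_2 .
\]
Thus $\eta\|(U+U')u_+\|\le2\sqrt2\|\mathbb L\Psi\|$. It follows that $\eta\|u_+\|\le2\|\mathbb L\Psi\|$, and then $\eta\|u_-\|\le4\|\mathbb L\Psi\|$. Since $2\|\Psi\|^2=\|u_+\|^2+\|u_-\|^2$ and $\|H\Psi\|\le\|\mathbb L\Psi\|+\eta\|\Psi\|$,
\begin{equation}\label{eq:gap}
\eta\|\Psi\|\le4\|\mathbb L\Psi\|,\qquad\|(H+i\eta)\Psi\|\le7\|\mathbb L\Psi\| .
\end{equation}

The operator $\mathbb L_{\eta'}(\omega+\Phi y+\zeta)$ is unitarily equivalent to
\[
\mathbb L':=H_{\omega+\zeta}\,\rho_3+\eta'\,\frac{x+y}{|x+y|}\cdot\rho .
\]
The unit vectors in the directions of $x+y$ and $x$ differ by at most $2m_R(x)$. By \eqref{eq:gap},
\[
\|(\mathbb L'-\mathbb L)\Psi\|\le\tfrac{2\eta}{100}\|\Psi\|+2Y_{\eta,R}\|(H+i\eta)\Psi\|\le\tfrac12\|\mathbb L\Psi\| .
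\]
So $\|\mathbb L'\Psi\|\ge\eta\|\Psi\|/8$. Now \eqref{eq:square} shows that $\mathbb L_{\eta'}(\omega+\Phi y+\zeta)+\kappa x\cdot\rho$ is injective.
\end{proof}

\subsection{The conductivity}

Fix $\kappa$ with $2v\kappa<\eta^2/64$, and let $\mathfrak B=\{X_\eta>\frac12\}\cup\{Y_{\eta,R}>\frac1{100}\}$. Lemmas \ref{lem:iso} and \ref{lem:stable} bound its measure from below. Lemma \ref{lem:moments} and Markov's inequality bound it from above:
\[
\frac1{2\ft(R,\eta/(100\Lambda))}\le|\mathfrak B|\le C\big(g_\eta(0)+R^2\eta^2\nu_\eta(0)\big).
\]
With \eqref{eq:t}, this is \eqref{eq:cond}.

\subsection{The divergence}

Suppose that the stack is incommensurate and $\int_0^1g_\eta(0)\,d\eta/\eta<\infty$.

First, $0$ is not an atom of $\N$. Indeed, $U\to1-2P$ strongly as $\eta\to0$, where $P=1_{\{0\}}(H_\omega)$. Along a sequence of $\eta$ we have $\sum_a\TrL|[x_a,U]|^2=4g_\eta(0)\to0$. So the kernel of $P$ satisfies $(x_a-x_a')P(x,x')=0$ almost everywhere, and $P=0$ for almost every $\omega$. By dominated convergence, $\eta^2\nu_\eta(0)\to0$.

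Let $\eta_k=(99/100)^k\eta_0$. For $\eta'\le\eta$ the formula for $g_\eta$ in terms of $\mathfrak m$ gives $g_\eta\le(\eta/\eta')^2g_{\eta'}$. Hence $\sum_kg_{\eta_k}(0)\le C\int_0^{\eta_0}g_\eta(0)\,d\eta/\eta$. Using Lemma \ref{lem:moments}, we make four choices in order:
\begin{itemize}
\item $\eta_0$ so small that $\bigcup_k\{X_{\eta_k}>\frac12\}$ has measure less than $1/8$;
\item $R$ with $\ft(R,\delta)=1$, where $\delta:=\eta_0/(100\Lambda)$;
\item $n$ so large that $\{Y_{\eta_n,R}>\frac1{100}\}$ has measure less than $1/8$;
\item $\kappa$ with $2v\kappa<\eta_n^2/64$.
\end{itemize}
Let $\mathfrak B$ be the union of the two exceptional sets, so that $|\mathfrak B|<1/4$. For $\omega\notin\mathfrak B$, $|y|\le R$ and $|\zeta|\le\delta$, Lemma \ref{lem:stable} and continuity show that the numbers
\[
S_{\eta_0}(\omega+\zeta),\quad S_{\eta_0}(\omega),\quad S_{\eta_1}(\omega),\ \dots,\ S_{\eta_n}(\omega),\quad S_{\eta_n}(\omega+\Phi y)
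\]
have the same nonzero sign. Here the lemma is used with radius $0$, except at $\eta_n$.

Any $\omega'\in\Omega$ can be written $\Phi y+\zeta$ with such $y$ and $\zeta$. If neither $\omega$ nor $\omega+\Phi y$ lies in $\mathfrak B$, we conclude that $S_{\eta_0}(\omega)S_{\eta_0}(\omega+\omega')>0$. This holds on a set of measure greater than $1/2$, which contradicts Lemma \ref{lem:iso}(a).

The first divergence in \eqref{eq:diverge} is thus proved at every energy. The second follows by integrating \eqref{eq:msd} against $dT/T$. \qed

\section{Proof of Theorem \ref{thm:tb}}\label{app:tb}

We build a continuum model with $v,\Lambda$ independent of the angles, and transfer the vectors \eqref{eq:quasi} to the lattice.

Choose $\delta,m_0>0$ so that $|f_1+if_2|-|f_0|\ge\Sigma_0+3m_0$ on the annulus $r-\delta\le|\xi-K|\le r+7\delta$, with $0<r-\delta$ and $r+7\delta<\frac12\min|G|$. Let $\DD_k$ be the disc $|\xi-K|\le r+k\delta$. We call a function $\DD_k$-limited if its Fourier transform is supported in $\DD_k$, and write $1_k:=1_{\DD_k}(p)$.

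\subsection{Intralayer part}

There is a smooth symbol $e=e_0+e_1\sigma_1+e_2\sigma_2$, with $e_j$ real, that equals $\tilde h$ on $\DD_6$, equals $\sigma\cdot(\xi-K)$ for large $\xi$, and satisfies $|e_1+ie_2|-|e_0|\ge\Sigma_0+3m_0$ outside $\DD_{-1}$. To construct it, note that the phase of $f_1+if_2$ on the annulus is $\arg(\xi-K)+\varphi$ with $\varphi$ single-valued. Multiply $f_0$ and $\varphi$ by a cutoff equal to $1$ on $\DD_6$ and supported in $\DD_7$. With the same cutoff, interpolate the modulus to a smooth function that is at least $\Sigma_0+3m_0$ and equals $|\xi-K|$ for large $\xi$.

Let $\mathsf E:=\bigoplus_\ell e(\mathsf R_\ell^{-1}p)$. For small $\theta$ it agrees with the rotated monolayer symbols on $\DD_5$. Outside $\DD_0$ its eigenvalues have modulus at least $\Sigma_0+3m_0$.

\subsection{Interlayer part}

Let $\cS$ evaluate the component $u_{\ell\alpha}$ at the sites of type $(\ell,\alpha)$ and multiply by $|\Gamma|^{1/2}$. It is an isometry on functions limited to $\DD_6$ or to a translate of $\DD_6$, and it commutes with $x$. On $\DD_5$-limited functions, $H_{\rm intra}\cS=\cS\mathsf E$. By Poisson summation, the interlayer hopping applied to $\cS u$ equals $\sum_{n\in\Z^2}\cS V_nu$, where
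\[
(V_n)_{\ell\alpha,\ell'\beta}:=|\Gamma|^{-1}\,e^{-iG_{\ell,n}\cdot(x-x_{\ell\alpha})}\;\hat h^{\ell\ell'}_{\alpha\beta}(p)\;e^{iG_{\ell',n}\cdot(x-x_{\ell'\beta})} .
\]
The first exponential equals $1$ at the sites of type $(\ell,\alpha)$. Each $V_n$ is self-adjoint, each of its blocks shifts momentum by at most $C\theta|n|$, and $\|V_n1_5\|\le Ce^{-c|n|}$.

Let $V^\flat$ be the sum of the layer potentials and the $V_n$ with $|n|\le c_0/\theta$. We choose $c_0$ so that the momentum shifts are at most $\delta$. Then
\begin{equation}\label{eq:inter}
\|(V\cS-\cS V^\flat)1_5\|\le Ce^{-c/\theta} .
\end{equation}
Since $V^\flat1_5u$ is $\DD_6$-limited, it follows that $\|V^\flat1_5\|\le\|V\|+m_0$ for small $\theta$.

Take a smooth $0\le\chi\le1$ equal to $1$ on $\DD_4$ and supported in $\DD_5$, and put
\[
V^c:=\chi(p)V^\flat\chi(p),\qquad H^c:=\mathsf E+V^c .
\]
The shifts enter $V_n$ only through the factors $e^{2\pi in\cdot(\omega_\ell-\omega_{\ell'})}$. Assumption \ref{as:hop} gives $\mathcal CH^c_\omega\mathcal C=H^c_{-\omega}$. The gradient of $\hat h^{\ell\ell'}$ decays exponentially, by interpolation between the decay of $\hat h^{\ell\ell'}$ and the boundedness of its second derivatives. So, after the constant conjugation of Section 2.2, $H^c$ satisfies Assumption \ref{as:cont} with \eqref{eq:Phi}, and with $v,\Lambda$ independent of the angles.

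\subsection{Confinement in momentum}

Let $\|u\|=1$, $|E|\le\Sigma$ and $\|(H^c-E)u\|\le\eps'$. Put $\Pi=1-1_0$ and
\[
\Theta:=\exp\Big(\frac{c_1}{\theta}\min\{(|p-K|-r)_+,\delta\}\Big).
\]
For $c_1$ small,
\[
\|\Theta V^c\Theta^{-1}-V^c\|\le C\sum_ne^{-c|n|}\big(e^{Cc_1|n|}-1\big)\le m_0 .
\]
On the range of $\Pi$ we have $|\mathsf E-E|\ge\|V\|+3m_0$. Hence $Z:=\Pi(H^c-E)\Pi$ and $\Theta Z\Theta^{-1}$ both have inverses of norm at most $1/m_0$ there. Now
\[
\Pi u=Z^{-1}\Pi(H^c-E)u-Z^{-1}\Pi V^c1_0u .
\]
The first term has norm at most $\eps'/m_0$. The second remains bounded after multiplication by $\Theta$, because $\Theta1_0=1_0$. Therefore
\begin{equation}\label{eq:agmon}
\|(1-1_1)u\|\le C(\eps'+e^{-c/\theta}).
\end{equation}

\subsection{Transfer}

Let $u'=\chi_2(p)u$, where $0\le\chi_2\le1$ is smooth, equal to $1$ on $\DD_2$ and supported in $\DD_3$. Then $[H^c,\chi_2(p)]=[V^c,\chi_2(p)]$ annihilates $\DD_1$-limited functions, and $V^cu'=V^\flat u'$. By \eqref{eq:inter} and \eqref{eq:agmon}, if $\eps'$ and $\theta$ are small,
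\[
\|\cS u'\|\ge\tfrac12,\qquad\|(H^{\rm tb}-E)\cS u'\|\le C(\eps'+e^{-c/\theta}),\qquad\||x|\cS u'\|\le C(\||x|u\|+1).
\]
The last bound uses that $x_au'$ is also $\DD_3$-limited.

If the stack is incommensurate or the shifts are zero, Theorem \ref{thm:gapless} allows $\eps'\to0$. This proves the bound on $\operatorname{dist}(E,\spec H^{\rm tb})$.

For the density of states, take for $u$ the vector \eqref{eq:quasi} of $H^c-E$, with $e^{-c/\theta}\le\eps\le\eps_0$. After normalization, $\cS u'$ satisfies \eqref{eq:quasi} for $H^{\rm tb}-E$ with a larger constant $C_1$. This holds on a set of shifts of measure at least $1/(2\ft(1/\eps,\eps))$. The count \eqref{eq:count} and the rescaling that follows it apply unchanged. \qed

\end{document}
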